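\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\fkc{\mathfrak c}
\def\fkd{\mathfrak d}
\def\fkM{\mathfrak M}
\def\K{\mathrm K}
\def\e{\mathrm e}
\def\calR{\mathcal R}
\def\calS{\mathcal S}
\def\calO{\mathcal O}
\def\eps{\varepsilon}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\rank{\operatorname{rank}}

\begin{document}

\title[Almost Gorenstein rings with prescribed singularities]{Almost Gorenstein rings and Rees algebras with prescribed singularities}
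\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} 13H10, 13A30, 13B22, 14B07}
\thanks{{\em Key words and phrases.} almost Gorenstein ring, Rees algebra, normal ideal, localization, deformation, Murphy's law}

\begin{abstract}
Let $B$ be any complete Cohen-Macaulay normal local domain of dimension $d\ge 2$. We construct an almost Gorenstein normal local domain $A$ of dimension $d+1$ with the following properties:
\begin{enumerate}
\item[(1)] up to completion and a purely transcendental extension of the residue field, $B$ is the localization of $A$ at a prime ideal $\p$;
\item[(2)] $A/uA$ is an almost Gorenstein normal domain for some $u\notin\p$;
\item[(3)] the Rees algebra of some ideal $I\not\subset\p$ of height two is a normal almost Gorenstein graded ring.
\end{enumerate}
Thus every normal Cohen-Macaulay singularity occurs on a normal almost Gorenstein Rees algebra, and in a deformation of a normal almost Gorenstein singularity. Without normality, we prove that in equal characteristic the singularities occurring on almost Gorenstein rings are exactly the generically Gorenstein Cohen-Macaulay ones.
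\end{abstract}

\maketitle

\section{Introduction}

Extending their work \cite{GMTY1} on two-dimensional regular local rings, Goto, Matsuoka, Taniguchi, and Yoshida \cite{GMTY2} showed that a $p_g$-ideal in a Gorenstein normal surface singularity has an almost Gorenstein Rees algebra. They also found that the property is much rarer in higher dimension: over a regular local ring $(A,\m)$ of dimension $d\ge3$, the Rees algebra $\calR(\m^\ell)$ is an almost Gorenstein graded ring only for $\ell=1$ and $\ell=d-1$. One might therefore expect almost Gorenstein rings and Rees algebras to have very special singularities, at least when they are normal. The purpose of this paper is to determine which singularities occur on them. The answer is that there is no restriction beyond the obvious ones.

The theory of almost Gorenstein rings seeks a class of Cohen-Macaulay rings lying next to the Gorenstein ones. It began in dimension one with Barucci and Fr\"oberg \cite{BF} and Goto, Matsuoka, and Phuong \cite{GMP}. In arbitrary dimension we use the definitions of Goto, Takahashi, and Taniguchi.

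\begin{defn}[{\cite[Definition 3.3]{GTT}}]
A Cohen-Macaulay local ring $(A,\m)$ with canonical module $\K_A$ is an \emph{almost Gorenstein local ring} if there is an exact sequence of $A$-modules
\[
0\to A\to \K_A\to C\to 0
\]
in which the minimal number $\mu_A(C)$ of generators of $C$ equals the multiplicity $\e^0_\m(C)$.
\end{defn}

\begin{defn}[{\cite[Definition 8.1]{GTT}}]
Let $R=\bigoplus_{n\ge0}R_n$ be a Cohen-Macaulay graded ring with $R_0$ local, graded maximal ideal $\fkM$, and graded canonical module $\K_R$. Put $a=\mathrm a(R)=-\min\{n\mid[\K_R]_n\ne0\}$. Then $R$ is an \emph{almost Gorenstein graded ring} if there is an exact sequence of graded $R$-modules
\[
0\to R\to \K_R(-a)\to C\to 0
\]
with $\mu_R(C)=\e^0_\fkM(C)$.
\end{defn}

Rational surface singularities are almost Gorenstein \cite[Section 11]{GTT}, and so are elliptic ones \cite{OWY}. In higher dimension, few non-Gorenstein determinantal rings or Veronese subrings are almost Gorenstein; see \cite{T} and \cite{En}. It is known from an example in \cite[Section 9]{GTT} that a localization of an almost Gorenstein ring need not be almost Gorenstein, whereas the stronger semi-Gorenstein property does localize \cite[Section 7]{GTT}. This leaves open what the localizations can be. They are certainly Cohen-Macaulay, and they are generically Gorenstein by \cite[Lemma 3.1]{GTT}.

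Our main result is the following. For a local ring $(B,\m_B)$ and a finite set $X$ of indeterminates, we write $B(X)=B[X]_{\m_BB[X]}$.

\begin{thm}[See Section \ref{sec-main}]\label{Main-normal}
Let $B$ be a complete Cohen-Macaulay normal local domain of dimension $d\ge2$, of equal or mixed characteristic. Then there exist an excellent local ring $(A,\m)$ of dimension $d+1$, a prime ideal $\p$ of $A$, an element $u\in\m\setminus\p$, and an ideal $I\not\subset\p$ of height two such that$:$
\begin{enumerate}
\item[$(1)$] $\widehat{A_\p}\cong\widehat{B(X)}$ for a finite set $X$ of indeterminates$;$
\item[$(2)$] $A$ and $A/uA$ are almost Gorenstein normal local domains$;$
\item[$(3)$] $I^2=QI$ for an ideal $Q\subset I$ generated by two elements, and $\calR(I)$ is a normal domain and an almost Gorenstein graded ring.
\end{enumerate}
\end{thm}

Since $I\not\subset\p$, the ring $A_\p(T)$, where $T$ is an indeterminate, is a localization of $\calR(I)$. Hence the singularity $B$ occurs on $\calR(I)$ as well. Borrowing Vakil's expression \cite{V}, we may say that normal almost Gorenstein Rees algebras satisfy Murphy's law among normal Cohen-Macaulay rings. The conditions that $I^2=QI$ and that $\calR(I)$ is normal are those which characterize $p_g$-ideals in dimension two; see \cite[Section 2]{GMTY2}. Our ideal $I$, however, is not $\m$-primary.

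If $B$ contains a field $k$, then $A$ is flat over $k[u]_{(u)}$, the closed fiber is $A/uA$, and $\p$ lies on the generic fiber. So the theorem also says that every normal Cohen-Macaulay singularity appears in a one-parameter deformation of a normal almost Gorenstein singularity of the same dimension. For surfaces the Cohen-Macaulay hypothesis is automatic, and we obtain the following.

\begin{cor}\label{Main-cor}
Every complete normal local domain of dimension two occurs, in the sense of Theorem $\ref{Main-normal}$, on an almost Gorenstein normal local domain of dimension three. In particular, the almost Gorenstein locus of an excellent normal domain of dimension three need not be open.
\end{cor}

When normality is not required, no completion is needed, and we have a characterization.

\begin{thm}[See Section \ref{sec-degen}]\label{Main-general}
Let $B$ be a complete local ring of dimension $d\ge1$ containing a field, and let $y,T$ be indeterminates. Then the following conditions are equivalent$:$
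\begin{enumerate}
\item[$(1)$] $B$ is Cohen-Macaulay and generically Gorenstein$;$
\item[$(2)$] $B(y)$ is a localization of an almost Gorenstein local ring of dimension $d+1;$
\item[$(3)$] $B(y,T)$ is a localization of a Rees algebra that is an almost Gorenstein graded ring.
\end{enumerate}
\end{thm}

The proofs use a construction of Hoyois, Jelisiejew, Nardin, and Yakerson \cite{HJNY}, who degenerate a finite Gorenstein algebra to the algebra of a symmetric bilinear form by means of a three-step filtration. We apply that filtration to a form which is not unimodular, over a Noether normalization adapted to the cokernel of $B\to\K_B$. The resulting ring is almost Gorenstein but not normal. To make it normal, we deform its generic fiber into the cone over a cuspidal rational curve, smooth the cusp, and clear denominators so that the singularity $B$ is not disturbed.

Section \ref{sec-crit} gives a criterion for a finite free algebra over a regular local ring, and for a Rees algebra over it, to be almost Gorenstein. Section \ref{sec-degen} constructs the degeneration and proves Theorem \ref{Main-general}. Section \ref{sec-deform} constructs the normal deformation. Theorem \ref{Main-normal} and Corollary \ref{Main-cor} are proved in Section \ref{sec-main}.

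All rings are commutative and Noetherian, and $\calR(I)=A[IT]\subset A[T]$. A bilinear form on a free module is \emph{unimodular} if its Gram matrix is invertible. A \emph{based $S$-algebra} is a finite free $S$-algebra with a fixed basis whose first element is $1$. Two based algebras of the same rank are \emph{congruent modulo $g\in S$} if their structure constants are; we then identify their underlying modules by means of the bases.

\section{A criterion for almost Gorensteinness}\label{sec-crit}

In this section we express the almost Gorenstein property in terms of a bilinear form. We use the following fact, which applies to graded modules by localization.

\begin{lem}[{\cite[Proposition 2.2 (2)]{GTT}}]\label{Ulrich}
Let $C$ be a finitely generated module over a local ring $(A,\m)$. If $\m C=(f_1,\dots,f_n)C$ for a $C$-regular sequence $f_1,\dots,f_n\in\m$, then $\mu_A(C)=\e^0_\m(C)$.
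\end{lem}

Throughout this section, $(S,\n)$ is a regular local ring, $t\in\n\setminus\n^2$, and $(A,\m)$ is a local ring which is a finite free $S$-algebra with $A=S+\m$. Let $\tau\colon A\to S$ be $S$-linear and put $\langle a,b\rangle=\tau(ab)$. We assume that there is a decomposition $A=U\oplus W\oplus W'$ into free $S$-modules, with $\rank W=\rank W'$, such that:
\begin{enumerate}
\item[(A1)] the form $\langle\ ,\ \rangle$ is unimodular on $U$, it equals $tH$ on $W\oplus W'$ for a unimodular form $H$, and $\langle U,W\oplus W'\rangle\subset t^2S$;
\item[(A2)] $\m(W\oplus W')\subset\n A$.
\end{enumerate}

\begin{prop}\label{crit-local}
$A$ is an almost Gorenstein local ring.
\end{prop}

\begin{proof}
The ring $A$ is Cohen-Macaulay with $\K_A=\Hom_S(A,S)$. By (A1), the form gives a perfect pairing between $A$ and
\[
A^\sharp:=U\oplus t^{-1}W\oplus t^{-1}W'\subset A_t .
\]
Hence $A^\sharp=\{\xi\in A_t\mid\tau(\xi A)\subset S\}$, and this is an $A$-module isomorphic to $\K_A$. The module $C=A^\sharp/A$ is free over $S/tS$. For $a\in\m$ and $v\in W\oplus W'$, the element $t^{-1}av$ lies in $A^\sharp$, and in $t^{-1}\n A$ by (A2). Comparing components, we get
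\begin{equation}\label{eq-mK}
\m A^\sharp\subset A+\n A^\sharp .
\end{equation}
Thus $\m C=\n C$. If $C\neq0$, we apply Lemma \ref{Ulrich} to a lift of a regular system of parameters of $S/tS$.
\end{proof}

Now let $y\in\n$ be such that $t,y$ is part of a regular system of parameters of $S$. Put $\q=(t,y)S$ and $I=\q A+W$, and assume in addition:
\begin{enumerate}
\item[(A3)] $\m W\subset tA+\n I$ and $W^2\subset\q I$.
\end{enumerate}
Then $I$ is an ideal of $A$ with $I^2=\q I$. In particular, it has height two.

\begin{thm}\label{crit-Rees}
$\calR(I)$ is an almost Gorenstein graded ring.
\end{thm}

\begin{proof}
Put $\calR=\calR(I)$ and $\calS=S[\q T]$. The ring $\calS\cong S[X_1,X_2]/(yX_1-tX_2)$ is Gorenstein with $\K_\calS=\calS(-1)$. With the convention $\q^{-1}=S$, we have
\begin{equation}\label{eq-In}
I^n=\q^nU\oplus\q^{n-1}W\oplus\q^nW'\qquad(n\ge0).
\end{equation}
So the $\calS$-module $\calR$ is a direct sum of copies of $\calS$ and of $\calS+T\calS\cong(t,tT)\calS$. The latter is maximal Cohen-Macaulay, because $\calS/(t,tT)\calS\cong(S/tS)[X_2]$ is regular of dimension $\dim\calS-1$. Hence $\calR$ is Cohen-Macaulay and $\K_\calR(1)=\Hom_\calS(\calR,\calS)$.

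We compute this module directly; compare \cite[Lemma 5.1]{GI}. Inverting $t$, we see that a homogeneous $\calS$-linear map $\calR\to\calS$ of degree $n$ is zero if $n<0$. If $n\ge0$, it has the form $aT^m\mapsto\tau(\xi a)T^{n+m}$ for a unique $\xi\in A_t$. By \eqref{eq-In}, the elements $\xi$ which occur form the set
\[
J_n=\{\xi\in A_t\mid \tau(\xi A)\subset\q^n,\ \tau(\xi W)\subset\q^{n+1}\}.
\]
The first condition says that $\xi\in\q^nA^\sharp$. To analyze the second, note that $\tau(W)\subset tS$ by (A1), so that $\tau(I)\subset\q$. By (A3) we obtain $tH(W,W)\subset\q^2$, that is, $H(W,W)\subset\q$. Since $H$ is unimodular and $\rank W=\rank W'$, it follows that $H$ pairs $W'$ and $W$ perfectly. As also $\langle U,W\rangle\subset\q$, we conclude that
\begin{equation}\label{eq-Jn}
J_n=\q^nU\oplus t^{-1}\q^nW\oplus t^{-1}\q^{n+1}W'\qquad(n\ge0).
\end{equation}
Thus $\mathrm a(\calR)=-1$, and the inclusions $I^n\subset J_n$ give an exact sequence of graded $\calR$-modules
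\[
0\to\calR\to\K_\calR(1)=\bigoplus_{n\ge0}J_nT^n\to C\to0 .
\]

For each $j\ge0$, the module $t^{-1}\q^j/\q^{j-1}$ is free of rank one over $S/tS$, with basis $t^{-1}y^j$. Therefore \eqref{eq-In} and \eqref{eq-Jn} show that $C_0$ is free over $S/tS$, generated by $t^{-1}W$ and $t^{-1}yW'$. They also show that multiplication by $yT$ maps $C_n$ isomorphically onto $C_{n+1}$ for all $n\ge0$.

Let us check that $\m C_0=\n C_0$. Since $yA^\sharp\subset J_0$, \eqref{eq-mK} gives $\m\cdot t^{-1}yW'\subset A+\n J_0$. By (A3),
\[
\m\cdot t^{-1}W\subset A+(t^{-1}\n I\cap A^\sharp)\subset A+t^{-1}\n W+t^{-1}\n\q W'\subset A+\n J_0 .
\]
This proves the equality. Consequently $\fkM C=(f_2,\dots,f_n,yT)C$, where $t,f_2,\dots,f_n$ is a regular system of parameters of $S$. If $C\ne0$, the sequence $f_2,\dots,f_n,yT$ is $C$-regular, and Lemma \ref{Ulrich} completes the proof.
\end{proof}

\begin{rem}\label{rem-cong}
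The hypotheses of this section depend only on the multiplication of $A$ modulo $t^2$, the module $A=U\oplus W\oplus W'$ and the map $\tau$ being fixed. Indeed, such a change leaves $A/\n A$ unchanged and alters $H$ by a multiple of $t$, and $t^2A\subset tA\cap\q I$.
\end{rem}

The next example shows the criterion at work in a small case.

\begin{ex}
Let $k$ be a field and
\[
A=k[[x^6,\ y,\ x^3y,\ x^7y,\ x^8y,\ x^{10}y]]\subset k[[x,y]] .
\]
Put $t=x^6$ and $S=k[[t,y]]$. Let $U$ be spanned by $1,x^3y,x^8y,x^{11}y^2$, let $W=Sx^{10}y$ and $W'=Sx^7y$, and let $\tau$ be the coefficient of $x^{11}y^2$. Then (A1)--(A3) hold. So $A$ and the Rees algebra of $(x^6,y,x^{10}y)$ are almost Gorenstein. For $\p=A\cap xk[[x,y]]$ we have $\widehat{A_\p}=k((y))[[x^3,x^7,x^8]]$. This ring is not almost Gorenstein, since the semigroup $\langle3,7,8\rangle$ is not almost symmetric.
\end{ex}

\section{Degenerations of Cohen-Macaulay rings (Proof of Theorem \ref{Main-general})}\label{sec-degen}

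In this section we attach to a given ring an algebra satisfying (A1)--(A3). From now on, $(B,\m_B)$ is a complete Cohen-Macaulay local ring of dimension $d$ satisfying one of the following conditions:
\begin{enumerate}
\item[(a)] $d\ge1$, $B$ contains a field, and $B$ is generically Gorenstein;
\item[(b)] $d\ge2$ and $B$ is a normal domain.
\end{enumerate}

\subsection{An adapted Noether normalization}

\begin{lem}\label{Noether}
There exist a regular local subring $(P,\m_P)$ of $B$ over which $B$ is finite free, an element $t\in\m_P\setminus\m_P^2$, and a surjective $P$-linear map $\sigma\colon B\to P$ such that the map
\[
B\to\Hom_P(B,P),\qquad b\mapsto b\sigma,
\]
is injective with cokernel killed by $t$. In case {\rm(b)}, we may assume that the extension of fraction fields is separable.
\end{lem}

\begin{proof}
Let $\Sigma$ be the set of minimal primes of $B$ if $B$ contains a field, and the set of minimal primes of $pB$ if $B$ has mixed characteristic $(0,p)$. Then $\m_B\notin\Sigma$, and $B_\p$ is Gorenstein for each $\p\in\Sigma$.

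There is an element $x\in\K_B\setminus\m_B\K_B$ generating $(\K_B)_\p$ for all $\p\in\Sigma$. Indeed, start with any $x\notin\m_B\K_B$. If it fails at $\p$, add $ax'$, where $x'$ generates $(\K_B)_\p$ and $a\in\m_B\setminus\p$ lies in all other members of $\Sigma$.

By prime avoidance, choose $t\in\m_B$ which kills $\K_B/Bx$ and lies in no member of $\Sigma$. Then $t$ (respectively $t,p$) extends to a system of parameters. With a coefficient ring, this system gives a Noether normalization $P$, and $B$ is free over $P$. Let $\sigma$ correspond to $x$ under $\K_B\cong\Hom_P(B,P)$. It is surjective because $x\notin\m_P\K_B$. After inverting $t$, the map $b\mapsto b\sigma$ is a surjection of free modules of equal rank, so it is injective.

It remains to achieve separability in case (b) when $B$ has characteristic $p>0$. By the Cohen--Gabber theorem \cite{KS}, $B$ is finite and generically \'etale over $k[[x_1,\dots,x_d]]$ for some coefficient field $k$ and some system of parameters. Hence the module of continuous differentials of $B$ over $k$, tensored with the fraction field of $B$, is a vector space $\Omega$ of dimension $d$.

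If $dt=0$ in $\Omega$, replace $t$ by $tb$, where $b\in B$ and $db\ne0$. Suppose that $t_1=t,\dots,t_i$ is part of a system of parameters with independent differentials, and that $i<d$. Take $a\in\m_B$ extending this partial system, take $b\in B$ with $db$ outside the span of $dt_1,\dots,dt_i$, and put $t_{i+1}=a^p+t^pb$. This again extends the partial system, and $dt_{i+1}=t^p\,db$. Finally $dt_1,\dots,dt_d$ span $\Omega$, so $B$ is generically separable over $P=k[[t_1,\dots,t_d]]$.
\end{proof}

We fix $P,t,\sigma$ and consider the form $\sigma(ab)$ on $B$. As $\sigma$ is surjective, $1$ is not in the radical of the induced form on $B/\m_PB$. Choose a $P$-direct summand $B'\ni1$ of $B$ lifting a complement of this radical. The form is unimodular on $B'$. Hence
\[
B=B'\oplus B''
\]
with $B''$ the orthogonal complement of $B'$, and the form vanishes on $B''$ modulo $\m_P$.

The cokernel of $B''\to\Hom_P(B'',P)$ is killed by $t$ and has projective dimension at most one, so it is free over the regular ring $P/tP$. Its minimal number of generators is $\rank B''$. Hence the image of $B''$ is $t\Hom_P(B'',P)$; in other words, the form on $B''$ is $t$ times a unimodular form. We put
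\[
B^\sharp=\{\xi\in B_t\mid\sigma(\xi B)\subset P\}=B'\oplus t^{-1}B'',\qquad
\fkc=B:_BB^\sharp,\qquad \fkd=tB^\sharp .
\]
Then $\fkc$ and $\fkd=tB'\oplus B''$ are ideals of $B$, with $t\in\fkc$ and $\fkc\fkd\subset tB$.

\subsection{A double cover and its degeneration}\label{sub-double}

Fix $c\in\fkc$. Let $\beta,y$ be indeterminates, and put $P_1=P[\beta,y]$ and
\[
D=B[\beta,y][z]/(z^2-yz+\beta c^2).
\]
The role of this double cover is to provide the submodule $W$ of Section \ref{sec-crit}. To lighten the notation, we use the same letter for a module, or a linear map, and for its extensions of scalars.

Define $\tau\colon D\to P_1$ by $\tau(a+bz)=\sigma(b)$ for $a,b\in B[\beta,y]$. Then
\[
\tau\big((a+bz)(a'+b'z)\big)=\sigma(ab'+a'b+ybb').
\]
Therefore, if we put
\[
U=B'\oplus B'z,\qquad W=B''z,\qquad W'=B'',
\]
then the form $\tau(ab)$ is unimodular on $U$, it is $t$ times a unimodular form on $W\oplus W'$, and $U$ is orthogonal to $W\oplus W'$. In particular,
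\begin{equation}\label{eq-tau}
\tau\big(D(W\oplus W')\big)\subset tP_1 .
\end{equation}

Let $\q=(t,y)P_1$ and $I_D=\q D+W=\q D+\fkd z$. Since $z^2=yz-\beta c^2$ and $c\fkd\subset tB$, we have $\fkd z^2\subset\q D$ and $\fkd^2z^2\subset y\fkd z+t^2D$. Hence
\begin{equation}\label{eq-ID}
I_D\ \text{is an ideal of }D\quad\text{and}\quad W^2\subset\q I_D .
\end{equation}

Choose $s_0\in B'$ with $\sigma(s_0)=1$ and put $s=s_0z$. Write $B'=P\oplus B'_1=Ps_0\oplus B'_2$ with $B'_2\subset\Ker\sigma$, and put $V_0=B'_1\oplus B'_2z$ and $V=V_0\oplus W\oplus W'$. Then $V$ is free over $P_1$, and
\begin{equation}\label{eq-D}
D=P_1\oplus V\oplus P_1s,\qquad \Ker\tau=P_1\oplus V,\qquad\tau(s)=1 .
\end{equation}
Following \cite{HJNY}, we take a new indeterminate $w$ and form the Rees algebra of the increasing filtration $P_1\subset\Ker\tau\subset D$, namely
\[
\Lambda_0=P_1\oplus(\Ker\tau)w\oplus Dw^2\oplus Dw^3\oplus\cdots\ \subset\ D[w].
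\]
It is a based $P_1[w]$-algebra. Its basis consists of $1$, bases of $wV_0$, $wW$, and $wW'$, and $w^2s$. Note that $w^2D[w]\subset\Lambda_0$, so $\Lambda_0[w^{-1}]=D[w,w^{-1}]$.

\begin{prop}\label{degen}
Let $P_1[w]\to S$ be a homomorphism to a regular local ring $(S,\n)$ which sends $t$ into $\n\setminus\n^2$ and $w$ into $\n$. Let $A$ be a based $S$-algebra congruent to $\Lambda_0\otimes S$ modulo $t^2$. Then$:$
\begin{enumerate}
\item[$(1)$] $A$ is an almost Gorenstein local ring$;$
\item[$(2)$] if $t,y$ is part of a regular system of parameters of $S$, and $I$ is the sum of $\q A$ and the direct summand of $A$ corresponding to $wW$, then $I$ is an ideal of height two, $I^2=\q I$, and $\calR(I)$ is an almost Gorenstein graded ring.
\end{enumerate}
\end{prop}

\begin{proof}
We verify the hypotheses of Section \ref{sec-crit}. By Remark \ref{rem-cong}, we may assume that $A=\Lambda_0\otimes S$. We use the linear form $w^{-2}\tau$ on $\Lambda_0$ and the decomposition $\Lambda_0=U_0\oplus wW\oplus wW'$, where $U_0$ is spanned by $1$, $wV_0$, and $w^2s$. The Gram determinant of $w^{-2}\tau$ on $U_0$ equals that of $\tau$ on $U$. Its Gram matrix on $wW\oplus wW'$ equals that of $\tau$ on $W\oplus W'$, and the two summands are orthogonal. This gives (A1).

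Let $N\subset wD[w]$ be the $P_1[w]$-span of $wV$ and $w^2s$. Then $N^3\subset w\Lambda_0$, so $A$ is local and its maximal ideal is spanned by $\n$ and $N$. By \eqref{eq-tau} and \eqref{eq-D}, we have $D(W\oplus W')\subset tP_1s+\Ker\tau$. Hence
\[
N\cdot w(W\oplus W')\subset t\Lambda_0+w\Lambda_0 ,
\]
which gives (A2).

Put $I_0=\q\Lambda_0+wW$, so that $w^2I_D\subset I_0$. By \eqref{eq-tau}--\eqref{eq-D}, we have $DW\subset tP_1s+W+\q\Ker\tau$. Therefore
\[
N\cdot wW\subset t\Lambda_0+wI_0,\qquad (wW)^2\subset\q w^2I_D\subset\q I_0 ,
\]
which gives (A3). Now apply Proposition \ref{crit-local} and Theorem \ref{crit-Rees}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{Main-general}$]
$(1)\Longrightarrow(2),(3)$ We take $c=0$ and $S=P[y]_{(\m_P,y)}$, and define $P_1[w]\to S$ by $\beta\mapsto0$ and $w\mapsto y$. By Proposition \ref{degen}, both $A=\Lambda_0\otimes S$ and $\calR(I)$ are almost Gorenstein, and $\dim A=d+1$. As $y$ is a unit in $S_{\m_PS}=P(y)$, we have
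\[
A\otimes_SP(y)=B(y)[z]/(z(z-y))\cong B(y)\times B(y).
\]
Thus $A_\p\cong B(y)$ for a prime $\p$ not containing $y$. Since $y\in I$, the ring $A_\p(T)=B(y,T)$ is a localization of $\calR(I)$.

\smallskip\noindent
$(2)$ or $(3)\Longrightarrow(1)$ An almost Gorenstein local ring is Cohen-Macaulay and generically Gorenstein \cite[Lemma 3.1]{GTT}. The same holds for an almost Gorenstein graded ring, whose minimal primes lie in the graded maximal ideal. Both properties localize, and both descend along the faithfully flat map $B\to B(X)$.
\end{proof}

\section{Normal deformations of finite free algebras}\label{sec-deform}

The ring $\Lambda_0$ is not normal along $w=0$. The purpose of this section is to remove this defect by an arbitrarily small change of the multiplication. We begin with two lemmas on what such a change preserves.

\begin{lem}\label{regular}
\begin{enumerate}
\item[$(1)$] Let $\Lambda$ be a finite free algebra over a polynomial ring $S[Y]$, and let $\p$ be a prime ideal of $S$. If $(\Lambda/Y\Lambda)\otimes_SS_\p$ is regular, then so is $\Lambda\otimes_{S[Y]}S[Y]_{\p S[Y]}$.
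\item[$(2)$] Let $O$ be a discrete valuation ring with uniformizer $t$, and let $E,E'$ be based $O$-algebras which are congruent modulo $t^2$. If $E$ is regular, then so is $E'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The element $Y$ is a non-zerodivisor in the Jacobson radical of $\Lambda\otimes S[Y]_{(\p,Y)}$, and the quotient by $Y$ is regular. So this ring is regular, and so are its localizations.

(2) Every maximal ideal $\fkM$ of $E$ or $E'$ has height one and contains $t$. Hence $\fkM/\fkM^2$ can be computed in $E/t^2E=E'/t^2E'$.
\end{proof}

The second lemma is a form of Newton's method, in the spirit of Elkik's approximation theorems \cite{El}. We give a proof in the case we need.

\begin{lem}\label{rigid}
Let $(S,\n)$ be a complete local domain and $\Lambda$ a based $S$-algebra. Let $0\ne g\in\n$ be a multiple of the discriminant of $\Lambda$. Then every based $S$-algebra congruent to $\Lambda$ modulo $g^3$ is isomorphic to $\Lambda$ as an $S$-algebra.
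\end{lem}

\begin{proof}
Let $\{e_i\}$ be the basis of $\Lambda$. There are $e_i'\in\Lambda$ with $\operatorname{Tr}(e_ie'_j)=g\delta_{ij}$. The element $g^{-1}\sum_ie_i'\otimes e_i$ is the separability idempotent of $\Lambda[g^{-1}]$. Hence
\[
\sum_ie'_ie_i=g,\qquad \sum_iae_i'\otimes e_i=\sum_ie_i'\otimes e_ia\quad(a\in\Lambda).
\]
Let $a*b=ab+g^2\kappa(a,b)$ be an associative $S$-bilinear multiplication on $\Lambda$, where $\kappa$ takes values in $\n^r\Lambda$ and $r\ge1$. Associativity gives
\[
x\kappa(a,b)+\kappa(x,ab)-\kappa(x,a)b-\kappa(xa,b)\in g^2\n^{2r}\Lambda\qquad(x,a,b\in\Lambda).
\]
Put $\lambda(a)=\sum_ie_i'\kappa(e_i,a)$. Taking $x=e_i$, multiplying by $e'_i$, and summing over $i$, we obtain
\[
g\kappa(a,b)+\lambda(ab)-\lambda(a)b-a\lambda(b)\in g^2\n^{2r}\Lambda .
\]
It follows that the $S$-linear automorphism $\Theta=\mathrm{id}+g\lambda$ satisfies
\[
\Theta(a*b)-\Theta(a)\Theta(b)\in g^2\n^{2r}\Lambda .
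\]
Thus transporting $*$ by $\Theta$ replaces $r$ by $2r$, and $\Theta\equiv\mathrm{id}$ modulo $\n^r$. The multiplication in the statement has the above form with $r=1$. When we repeat the procedure, the composites of the automorphisms converge to the required isomorphism.
\end{proof}

In the rest of this section we keep the notation of Subsection \ref{sub-double}. Let $F$ be the fraction field of $P_1$, which is infinite. We put $L=D\otimes_{P_1}F$ and $e=\dim_FL\ge2$, and assume that $L$ is \'etale over $F$. We first deform $\Lambda_0$ over $F$.

\begin{lem}\label{cusp}
There is a based $F[w,\eps]$-algebra $G$ such that$:$
\begin{enumerate}
\item[$(1)$] $G/\eps G=\Lambda_0\otimes_{P_1}F$ as based $F[w]$-algebras$;$
\item[$(2)$] $G[w^{-1}]$ is regular$;$
\item[$(3)$] $G\otimes F[w,\eps]_{(w)}$ is generated by one element as an $F[w,\eps]_{(w)}$-algebra.
\end{enumerate}
\end{lem}

\begin{proof}
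A general element $\theta\in L$ satisfies $L=F[\theta]$ and $\tau(\theta)\ne0$. Let $\varphi\in F[Z]$ be its minimal polynomial, which is monic of degree $e$. For $h\in F((Z^{-1}))$, let $\rho(h)$ denote the coefficient of $Z^{-1}$ in $h$. The pairing $(f,f')\mapsto\rho(ff'/\varphi)$ on $F[Z]/(\varphi)$ is perfect, so there is $\psi\in F[Z]$ with $\deg\psi<e$ and
\[
\tau(f(\theta))=\rho(f\psi/\varphi)\qquad(f\in F[Z]).
\]
From $\tau(1)=0$ and $\tau(\theta)\ne0$ we get $\deg\psi=e-2$. Since the form $\tau(ab)$ is nondegenerate on $L$, the polynomials $\varphi$ and $\psi$ are coprime.

Let $\calO=F+Z^{-2}F[[Z^{-1}]]$, the complete local ring of a cusp. We define a graded domain by
\[
G=\bigoplus_{i\ge0}G_i,\qquad G_i=\{f\in F[Z]\mid f/\varphi^i\in\calO\}.
\]
Thus $f\in G_i$ if and only if $\deg f\le ie$ and $\rho(f/\varphi^i)=0$. So $G_0=F$, and $\dim_FG_i=ie$ for $i\ge1$. We let $w=\psi\in G_1$ and $\eps=\varphi\in G_1$.

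(1) Consider the homomorphism $G\to L[w]$ sending $f\in G_i$ to $f(\theta)\psi(\theta)^{-i}w^i$. Its kernel is $\eps G$. For $f\in G_1$ we have $\tau(f(\theta)/\psi(\theta))=\rho(f/\varphi)=0$, so the image lies in $\Lambda_0\otimes F$. Both $G/\eps G$ and $\Lambda_0\otimes F$ have Hilbert function $1,e-1,e,e,\dots$, and hence they are isomorphic. Since $\eps$ is a non-zerodivisor, homogeneous lifts of the basis of $\Lambda_0\otimes F$ form a basis of $G$ over the polynomial ring $F[w,\eps]$.

(2) The degree zero part of $G[w^{-1}]$ consists of the fractions $f/\psi^i$ with $f\in G_i$. It equals $F[Z,\psi^{-1}]$, because $1\in G_1$ and $Z\psi^2\in G_2$. Hence $G[w^{-1}]=F[Z,\psi^{-1}][w,w^{-1}]$ is regular.

(3) The $e$-dimensional algebra $\Gamma=G/(w,\eps-1)$ is the quotient of the ring $\{f/\varphi^i\mid f\in G_i,\ i\ge0\}$ by $\psi/\varphi$. Consider the natural map
\[
\Gamma\to F[Z]/(\psi)\times\calO/(\psi/\varphi)\calO .
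\]
If $f/\varphi^i$ with $i\ge1$ is sent to zero, then $f=\psi f'$ with $f'\in F[Z]$ and $f'/\varphi^{i-1}\in\calO$, that is, $f'\in G_{i-1}$. So the map is injective. It is bijective, since the two factors have dimensions $e-2$ and $2$.

Each factor is generated by one element over $F$. After translating one generator by a constant, the two minimal polynomials are coprime, so $\Gamma$ is also generated by one element. As $G$ is graded, its fiber at the prime $(w)$ of $F[w,\eps]$ is isomorphic to $\Gamma\otimes_FF(\eps)$. Assertion (3) now follows from Nakayama's lemma.
\end{proof}

\begin{thm}\label{deform}
Assume that $D$ is normal and $L$ is \'etale over $F$. For every $0\ne g\in P_1$ there is a normal based $P_1[w,\eps,\eta]$-algebra $\Lambda$ which is congruent to $\Lambda_0[\eps,\eta]$ modulo $g$.
\end{thm}

\begin{proof}
We say that a finite free algebra is \emph{regular over} a prime ideal of the base ring if its localization at that prime is regular. A finite free algebra over a regular ring is Cohen-Macaulay. Hence it is normal if it is regular over every prime of height one.

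\smallskip
{\it Step 1.} The structure constants of $G$ lie in $F[w,\eps]$. Their values at $\eps=0$ are the structure constants of $\Lambda_0$, which lie in $P_1[w]$. Let $0\ne h_1\in P_1$ be a common denominator of all their coefficients. After the substitution $\eps\mapsto gh_1\eps$, the structure constants lie in $P_2=P_1[w,\eps]$. They define a based $P_2$-algebra $\Lambda_1$ which is congruent to $\Lambda_0[\eps]$ modulo $g\eps$. The substitution is an automorphism of $F[w,\eps]$ fixing $w$, so $\Lambda_1\otimes_{P_1}F$ still satisfies (2) and (3) of Lemma \ref{cusp}.

Let $\p\ne wP_2$ be a prime of height one in $P_2$. We show that $\Lambda_1$ is regular over $\p$. If $\p\cap P_1=0$, this follows from Lemma \ref{cusp} (2). Otherwise $\p=\p_1P_2$ for a prime $\p_1$ of height one in $P_1$. Since $\Lambda_0[w^{-1}]=D[w,w^{-1}]$ is normal, $\Lambda_0$ is regular over $\p_1P_1[w]$, and Lemma \ref{regular} (1) applies.

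\smallskip
{\it Step 2.} Put $O_1=(P_2)_{wP_2}=F[w,\eps]_{(w)}$. By Lemma \ref{cusp} (3), we can write
\[
\Lambda_1\otimes O_1=O_1[Z]/(\chi)
\]
with $\chi$ monic of degree $e$. Represent the basis of $\Lambda_1$ by polynomials in $O_1[Z]$ of degree less than $e$. The same polynomials form a basis of $O_1[\eta][Z]/(\chi+\eta)$ over $O_1[\eta]$. The structure constants for this basis lie in $O_1[\eta]$, and their values at $\eta=0$ are those of $\Lambda_1$.

Let $h_2\in P_2\setminus wP_2$ be a common denominator of their coefficients. The substitution $\eta\mapsto gh_2\eta$ yields a based $P_2[\eta]$-algebra $\Lambda$ which is congruent to $\Lambda_1[\eta]$ modulo $g\eta$. Since $gh_2$ is a unit of $O_1$, the ring
\[
\Lambda\otimes_{P_2}O_1=O_1[\eta][Z]/(\chi+gh_2\eta)\cong O_1[Z]
\]
is regular. Hence $\Lambda$ is regular over every prime of $P_2[\eta]$ whose contraction to $P_2$ is $0$ or $wP_2$. Any other prime of height one is $\p P_2[\eta]$ with $\p$ as in Step 1, and $\Lambda$ is regular over it by Lemma \ref{regular} (1). Therefore $\Lambda$ is normal.
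\end{proof}

\section{Normal almost Gorenstein Rees algebras (Proof of Theorem \ref{Main-normal})}\label{sec-main}

In this section, $B$ is a complete Cohen-Macaulay normal local domain of dimension $d\ge2$. We use the notation of Section \ref{sec-degen}, with $B$ generically separable over $P$. Choose $t'\in P$ so that $t,t'$ is part of a regular system of parameters.

The ring $B_{(t)}=B\otimes_PP_{tP}$ is a semilocal Dedekind domain. Its maximal ideals come from finitely many primes of height one in $B$, none of which is $\m_B$. By the avoidance argument used in Lemma \ref{Noether}, we can choose
\[
c\in\m_B\fkc\quad\text{with}\quad \fkc B_{(t)}=cB_{(t)} .
\]
We construct $D$ and $\Lambda_0$ with this element $c$.

\begin{lem}\label{Dnormal}
$D$ is normal, and $L=D\otimes_{P_1}F$ is \'etale over $F$.
\end{lem}

\begin{proof}
With $z'=y-z$ we have $D=B[\beta,z,z']/(zz'-\beta c^2)$. Each of $D_z$, $D_{z'}$, and $D_c$ is a localization of a polynomial ring over $B$, and hence is normal. A prime containing $z,z',c$ contains the $D$-regular sequence $c,y$. Since $D$ is Cohen-Macaulay, it is normal. The second assertion holds because $B$ is generically separable over $P$ and $y^2-4\beta c^2\ne0$.
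\end{proof}

\begin{proof}[Proof of Theorem $\ref{Main-normal}$]
Let $g\in P_1$ be $t^2$ times the discriminant of $D$ over $P_1$. Then $g\ne0$ by Lemma \ref{Dnormal}. Theorem \ref{deform} gives a normal based algebra $\Lambda$ over $P_1[w,\eps,\eta]$ which is congruent to $\Lambda_0[\eps,\eta]$ modulo $g^3$. Take four more indeterminates and put
\[
S'=P_1[\eps,\eta,\alpha,\alpha',\gamma,\gamma'],\qquad S=S'_{(\m_P,y)S'},\qquad u=y+\gamma t+\gamma't' .
\]
Then $S$ is a regular local ring of dimension $d+1$, and both $t,t',y$ and $t,t',u$ are parts of regular systems of parameters. We make $S'$ an algebra over $P_1[w,\eps,\eta]$ by
\[
w\mapsto y+\alpha t+\alpha't' ,
\]
and put $A=\Lambda\otimes S$. This ring is essentially of finite type over the complete local ring $P$, so it is excellent.

By Proposition \ref{degen}, applied to $S$ and $S/uS$, the rings $A$ and $A/uA$ are almost Gorenstein local rings. The same proposition gives an ideal $I$ of height two such that $\calR(I)$ is an almost Gorenstein graded ring and $I^2=QI$, where $Q=(t,y)A\subset I$. It remains to prove three claims.

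\begin{claim}
There is a prime $\p$ of $A$ with $y,u\notin\p$ and $\widehat{A_\p}\cong\widehat{B(X)}$.
\end{claim}

Let $X$ be the set of the eight variables of $S'$ over $P$. Then $S_{\m_PS}=P(X)$; let $S^*$ be its completion. The elements $w,y,u$ are units of $S^*$, while $g$ is not. Hence $\Lambda_0\otimes S^*=D\otimes_{P_1}S^*$, and the discriminant of this algebra divides $g$. By Lemma \ref{rigid},
\[
A\otimes_SS^*\cong D\otimes_{P_1}S^*=\widehat{B(X)}[z]/(z^2-yz+\beta c^2).
\]
Since $c\in\m_B$, Hensel's lemma shows that the last ring is $\widehat{B(X)}\times\widehat{B(X)}$. On the other hand, $A\otimes_SS^*$ is the product of the rings $\widehat{A_\p}$ for the primes $\p$ lying over $\m_PS$. Either of these primes has the required properties.

\begin{claim}
$A$ and $A/uA$ are normal.
\end{claim}

After inverting $t$, we can solve the equation $w=y+\alpha t+\alpha't'$ for $\alpha$ and the equation $u=0$ for $\gamma$. Thus $S'_t$ and $(S'/uS')_t$ are polynomial rings over $P_1[w,\eps,\eta]_t$. It follows that $A_t$ and $(A/uA)_t$ are localizations of polynomial rings over $\Lambda$, and hence are normal. The same holds for $t'$ in place of $t$. The rings $A$ and $A/uA$ are Cohen-Macaulay, and $t,t'$ is a regular sequence on both. So Serre's criterion proves the claim. Being local, both rings are domains.

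\begin{claim}
$\calR(I)$ is normal.
\end{claim}

The Cohen-Macaulay domain $\calR(I)$ is finite over the normal domain $\calS=S[tT,yT]$. So it suffices to show that its localization at each prime of height one in $\calS$ is regular. If the prime does not contain $\q=(t,y)$, this follows from the normality of $A[T]$. The only remaining prime is $\q\calS$.

Put $Y=y/t$ and let $O=S[Y]_{tS[Y]}$, a discrete valuation ring with uniformizer $t$. The localization of $\calR(I)$ at $\q\calS$ is a localization of the polynomial ring $E[tT]$, where
\[
E=A[I/t]\otimes_{S[Y]}O .
\]
We must show that $E$ is regular. By \eqref{eq-In}, $E$ is a based $O$-algebra. Its basis is obtained from that of $A$ by dividing by $t$ the basis elements corresponding to $wW$.

Let $E_0$ be the based $O$-algebra obtained in the same way from $\Lambda_0\otimes S$. The structure constants of $E$ and $E_0$ differ by elements of $t^{-2}g^3O\subset t^2O$. By Lemma \ref{regular} (2), it is enough to show that $E_0$ is regular.

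Since $w\equiv\alpha't'$ modulo $tO$, the element $w$ is a unit of $O$. Therefore, with $B_O=B\otimes_PO$, we have
\[
E_0=(D\otimes_{P_1}O)+t^{-1}(W\otimes_{P_1} O)=B_O\oplus B^\sharp B_O\,z .
\]
In the Dedekind domain $B_{(t)}$, the fractional ideal $B^\sharp B_{(t)}$ is the inverse of $\fkc B_{(t)}=cB_{(t)}$. Moreover $t/c\in B_{(t)}$, as $t\in\fkc$. Putting $\zeta=z/c$, we obtain
\[
E_0=B_O[\zeta]\big/\big(\zeta^2-(t/c)Y\zeta+\beta\big).
\]
Now $B_O$ is a localization of the polynomial ring $B_{(t)}[Y,\beta,\eps,\eta,\alpha,\alpha',\gamma,\gamma']$, and the displayed equation eliminates $\beta$. Hence $E_0$ is a localization of a polynomial ring over $B_{(t)}$, and so it is regular. This proves the claim and the theorem.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{Main-cor}$]
The first assertion is Theorem \ref{Main-normal} for $d=2$. For the second, take a normal surface singularity $B_0$ over an algebraically closed field which is not almost Gorenstein. By \cite{OWY}, the vertex of the cone over a smooth curve of genus $g\ge2$, polarized by a divisor of degree greater than $4g-4$, is an example. Apply Theorem \ref{Main-normal} to $B=\widehat{B_0}$.

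By \cite[Theorem 3.9]{GTT}, the almost Gorenstein property ascends along a flat local homomorphism with regular closed fiber, and it descends if the source has infinite residue field. Applying this to $A_\p\to\widehat{B(X)}$ and $B_0\to\widehat{B(X)}$, we see that $A_\p$ is not almost Gorenstein. Thus the almost Gorenstein locus of $\operatorname{Spec}A$ is a proper subset containing the closed point, and hence it is not open.
\end{proof}

\begin{rem}
The residue field of $A$ is purely transcendental over that of $B$. One can keep the residue field of $B$ at the cost of a larger dimension. Indeed, if $S$ is taken to be the localization of $S'$ at the ideal generated by $\m_P$ and all eight variables, the same proof gives assertions (1)--(3) of Theorem \ref{Main-normal} with $\dim A=d+8$ and $A/\m=B/\m_B$.
\end{rem}

Our construction produces further singularities in codimension two, which we do not control. It therefore leaves the following questions open.

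\begin{quest}
Let $B$ be as in Theorem \ref{Main-normal}.
\begin{enumerate}
\item[(1)] If $B$ is an isolated singularity of dimension $d\ge3$, can $A/uA$ be chosen to be an isolated singularity?
\item[(2)] If $B$ is a rational singularity, does it occur on an almost Gorenstein rational singularity?
\end{enumerate}
\end{quest}

\begin{thebibliography}{GMTY2}

\bibitem[BF]{BF} V. Barucci and R. Fr\"oberg, One-dimensional almost Gorenstein rings, J. Algebra {\bf 188} (1997), 418--442.

\bibitem[El]{El} R. Elkik, Solutions d'\'equations \`a coefficients dans un anneau hens\'elien, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 6} (1973), 553--603.

\bibitem[En]{En} N. Endo, Almost Gorenstein standard graded rings and their localizations, arXiv:2610.02767.

\bibitem[GI]{GI} S. Goto and S. Iai, Embeddings of certain graded rings into their canonical modules, J. Algebra {\bf 228} (2000), 377--396.

\bibitem[GMP]{GMP} S. Goto, N. Matsuoka, and T. T. Phuong, Almost Gorenstein rings, J. Algebra {\bf 379} (2013), 355--381.

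\bibitem[GMTY1]{GMTY1} S. Goto, N. Matsuoka, N. Taniguchi, and K. Yoshida, The almost Gorenstein Rees algebras over two-dimensional regular local rings, J. Pure Appl. Algebra {\bf 220} (2016), 3425--3436.

\bibitem[GMTY2]{GMTY2} S. Goto, N. Matsuoka, N. Taniguchi, and K. Yoshida, Almost Gorenstein Rees algebras of $p_g$-ideals, good ideals, and powers of the maximal ideals, Michigan Math. J. {\bf 67} (2018), 159--174.

\bibitem[GTT]{GTT} S. Goto, R. Takahashi, and N. Taniguchi, Almost Gorenstein rings -- towards a theory of higher dimension, J. Pure Appl. Algebra {\bf 219} (2015), 2666--2712.

\bibitem[HJNY]{HJNY} M. Hoyois, J. Jelisiejew, D. Nardin, and M. Yakerson, Hermitian K-theory via oriented Gorenstein algebras, J. Reine Angew. Math. {\bf 793} (2022), 105--142.

\bibitem[KS]{KS} K. Kurano and K. Shimomoto, An elementary proof of Cohen-Gabber theorem in the equal characteristic $p>0$ case, Tohoku Math. J. (2) {\bf 70} (2018), 377--389.

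\bibitem[OWY]{OWY} T. Okuma, K. Watanabe, and K. Yoshida, A geometric description of almost Gorensteinness for two-dimensional normal singularities, arXiv:2410.23911.

\bibitem[T]{T} N. Taniguchi, On the almost Gorenstein property of determinantal rings, Comm. Algebra {\bf 46} (2018), 1165--1178.

\bibitem[V]{V} R. Vakil, Murphy's law in algebraic geometry: badly-behaved deformation spaces, Invent. Math. {\bf 164} (2006), 569--590.

\end{thebibliography}

\end{document}
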